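# The Decidability Frontier of Linear-time Temporal Logic with Team Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the formulae of LTL with synchronous team semantics (TeamLTL) by the decidability of their model checking problem. The *skeleton* of a formula is what remains when its atoms are erased. We give a syntactic condition, *tameness*, such that all instances of a tame skeleton translate into HyperQPTL, whereas every other skeleton has a fixed instance with undecidable model checking. The dichotomy holds for plain TeamLTL, for its extension by all downward closed atoms, Boolean disjunction and intuitionistic implication, and for its extension by arbitrary atoms and Boolean negation. Each of these logics therefore has a largest decidable fragment closed under exchanging atoms, and we identify it.

## 1 Introduction

Hyperproperties are requirements that relate several executions of a system, such as the absence of information flow. They are commonly specified by adding quantifiers to LTL, as in HyperLTL [3] and HyperQPTL [10]. TeamLTL [7] uses no quantifiers. It evaluates an LTL formula on a set of traces, advances time on all of them together, and reads disjunction as splitting the set.

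For example, G(¬r ∨ F a) says that the traces which issue a request at a given moment are all acknowledged at a common later moment. The formula G dep(i,o) says that the current input always determines the current output. A split of two such formulae says that the system has two modes, each with its own guarantee.

It has been unclear which of these specifications can be verified. Model checking is decidable without splits [7] and for the left-flat fragment [12]. It is undecidable with Boolean negation [8], and with inclusion atoms and Boolean disjunction [12]. Virtema, Hofmann, Finkbeiner, Kontinen and Yang [12] set out to locate the boundary. They asked whether plain TeamLTL is decidable and whether it translates into HyperQPTL, and both [2] and [7] list decidability as open. Lück [8] asked which restrictions on Boolean negation restore decidability.

**Our contribution.** We determine the boundary for every way of nesting the connectives (Theorem 2). For plain TeamLTL the answer is short. Call a formula *heavy* if the left argument of one of its until or weak until operators contains a split that itself contains such an operator. Then:

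> A skeleton has decidable model checking exactly when none of its splits has two heavy arguments, and exactly when all its instances are expressible in HyperQPTL.

Thus G(¬r ∨ F a) ∨ G(p U q) can be model checked, while a split of two request–response properties cannot. The latter answers both questions of [12] about plain TeamLTL negatively.

We prove corresponding criteria with intuitionistic implication and with Boolean negation. Table 1 lists the obstructions, and Table 2 places the known decidable fragments in the classification.

| Logic | Undecidable patterns |
|---|---|
| plain TeamLTL, or with downward closed atoms and ⩔ | heavy ∨ heavy |
| the same with implication ⊸ | heavy ∨ heavy, heavy ⊸ (y U z), heavy ⊸ (y W z) |
| arbitrary atoms, with or without ∼ | heavy ∨ anything |

*Table 1: The obstructions to decidability. Definition 1 defines heaviness in general.*

| Fragment | Position | Model checking |
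|---|---|---|
| split-free TeamLTL | simple | in PSPACE [7] |
| left-flat TeamLTL(⩔, A¹) | light | in EXPSPACE [12] |
| left-positive InqLTL | tame | decidable, non-elementary [2] |
| all tame formulae | | decidable (Theorem 17) |
| any other skeleton | | undecidable (Theorem 2) |

*Table 2: Model checking results. Positions are up to equivalence of formulae.*

**Related work.** Intuitionistic implication for teams is due to Abramsky and Väänänen [1]. Bozzelli, Litak, Mittelmann and Murano [2] use it in place of splits, obtaining the logic InqLTL. Our envelopes (Lemma 15) build on their abstraction of a team by a sequence of sets of states, and on the use in [12] of uniform propositions to record points in time. Our treatment of bounded teams is taken from [12]. One of our reductions follows Jarmo Kontinen's encoding of 2-SAT by a split of two dependence atoms [5]. Asynchronous team semantics [4, 6] is not considered here.

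## 2 Basics of TeamLTL

A *trace* is an element of (2^AP)^ω. Formulae are evaluated at pairs (T,i), where T is a set of traces, called a *team*, and i ∈ ℕ.

We use the generalised atoms of [12]. An *atom* is given by LTL formulae α₁,…,αₙ and a family 𝒢 of subsets of {0,1}ⁿ. It holds at (T,i) if the set of truth-value vectors of (α₁,…,αₙ) at (t,i), for t ∈ T, belongs to 𝒢. Boolean combinations of atoms are again atoms.

An atom is *downward closed* if 𝒢 is nonempty and closed under subsets. Examples are the dependence atoms and the *flat* atoms A¹α, which say that all traces satisfy α. Literals, ⊤ and ⊥ are flat atoms, and ⊥ holds only in the empty team. Inclusion atoms are not downward closed.

The connectives ∧, ⩔ and ∼ are Boolean conjunction, disjunction and negation. The operators X, U and W have their usual clauses, applied to the sequence (T,i), (T,i+1), …. We put Fφ := ⊤ U φ and Gφ := φ W ⊥. The letter O ranges over {U, W}. Finally:

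- (T,i) ⊨ φ ∨ ψ iff T = T₁ ∪ T₂ for some T₁, T₂ with (T₁,i) ⊨ φ and (T₂,i) ⊨ ψ.
- (T,i) ⊨ φ ⊸ ψ iff every S ⊆ T with (S,i) ⊨ φ has (S,i) ⊨ ψ.

We study two logics:

- L↓: φ ::= a | φ∧φ | φ⩔φ | φ∨φ | φ⊸φ | Xφ | φUφ | φWφ, where a is a downward closed atom.
- L∼: φ ::= a | φ∧φ | φ⩔φ | φ∨φ | ∼(φ∨φ) | Xφ | φUφ | φWφ, where a is any atom.

Formulae of L↓ hold in the empty team and are preserved under subteams. Plain TeamLTL is the part of L↓ that has literals as atoms and omits ⩔ and ⊸.

The logic L∼ is TeamLTL(∼) in negation normal form. Negation can be pushed through every connective except ∨, using

∼(φ U ψ) ≡ ∼ψ W (∼φ ∧ ∼ψ)  and  ∼(φ W ψ) ≡ ∼ψ U (∼φ ∧ ∼ψ).  (1)

We treat ∼(·∨·) as one connective, and call both it and ∨ a *split*. The operator X commutes with all connectives and can be absorbed into atoms.

*Model checking* asks, given φ and a finite Kripke structure K with one initial state, whether (Traces(K),0) ⊨ φ.

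A *skeleton* is a formula with placeholders instead of atoms. Its *instances* arise by filling the placeholders, independently of each other, with atoms of the logic under consideration. The *read-once instance* φ_τ of a skeleton τ has pairwise distinct propositions as its atoms. The following notions ignore the contents of atoms, so they also apply to skeletons.

**Definition 1.**

1. A formula is *local* if it contains neither U nor W. It is *simple* if all its splits and implications are local.
2. The *light* formulae are generated from the simple ones by ∧, ⩔, ∨ and X, and by forming σ O φ and λ ⊸ φ, where σ is simple, λ is local and φ is light. All other formulae are *heavy*.
3. The *narrow* L↓-formulae are generated from the local ones by ∧, ⩔ and X, and by forming λ∨β, β∨λ and φ⊸β, where λ is local, β is narrow and φ is arbitrary.
4. The *tame* L↓-formulae are generated from the narrow ones by ∧, ⩔, X, U and W, and by forming ψ∨φ, φ∨ψ and ψ⊸φ, where ψ is light and φ is tame.
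5. An L∼-formula is *tame* if both arguments of each of its splits are light.

Light formulae are tame in both logics, and tameness can be tested in one bottom-up pass. Without ⊸, narrow means local. Hence an L↓-formula without ⊸ is tame iff none of its splits has two heavy arguments.

We call a HyperQPTL sentence *equivalent* to φ if it holds in exactly those nonempty T for which (T,0) ⊨ φ.

**Theorem 2.** *Let τ be a skeleton of L↓ or of L∼.*

1. *If τ is tame, then every instance of τ can be effectively translated into an equivalent HyperQPTL sentence. Model checking is decidable for the set of all tame formulae.*
2. *If τ is not tame, then τ has a fixed instance whose model checking problem is undecidable and which has no HyperQPTL equivalent. For L↓-skeletons without ⊸, the read-once instance φ_τ has this property.*

**Corollary 3.** *In each of plain TeamLTL, L↓ and L∼, the tame formulae form the largest fragment that is closed under exchanging atoms and has decidable model checking.*

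## 3 Undecidable Skeletons

This section proves Theorem 2(2). Since model checking for HyperQPTL is decidable [10], it suffices to prove undecidability.

### 3.1 Reduction to a few patterns

The first lemma lets us ignore X and use ω-regular teams instead of Kripke structures. It and Lemma 5 are proved in Appendix A.

**Lemma 4.** *Let τ° be the skeleton τ with all X deleted, and let ψ be an instance of τ°.*

*(a) There is an instance φ of τ such that, from a Büchi automaton for a nonempty team T, one can compute K with (Traces(K),0) ⊨ φ iff (T,0) ⊨ ψ.*

*(b) Suppose that τ is an L↓-skeleton without ⊸, that the atoms of ψ are propositions, ⊤ or ⊥, and that all traces of T have the same first letter. Then φ can be taken to be φ_τ. If τ = τ°, it can also be taken to be ψ.*

From now on, skeletons in this section contain no X. A skeleton *realises* ψ if one of its instances is equivalent to ψ. An occurrence of a subskeleton is *exposed* if it lies neither in an antecedent of ⊸ nor in an argument of a negated split. A *loop* is a left argument of U or W.

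**Lemma 5.** *(a) Every skeleton realises every atom of its logic.*

*(b) Let σ be exposed in τ and realise ψ. If σ lies in no loop, then τ realises ψ. Otherwise τ realises ψ O e for every atom e, where O depends only on the occurrence of σ.*

*In both parts, the only additional atoms needed in L↓ are ⊤ and ⊥.*

All traces constructed below carry a proposition *late* that holds exactly at the positions ≥ 1. On nonempty teams of such traces, ψ O *late* and ψ agree at time 0. In L↓ they also agree on the empty team. Thus, in L↓, a skeleton realises *at time 0* everything that its exposed subskeletons realise.

**Lemma 6.** *An L↓-skeleton that is not tame has an exposed subskeleton of one of the following forms:*

- *σ₁ ∨ σ₂, where σ₁ and σ₂ are heavy;*
- *σ₁ ⊸ σ₂, where σ₁ is heavy and, for some O, the skeleton σ₂ realises y O z for all atoms y, z.*

*Proof.* Take a minimal exposed subskeleton σ that is not tame. Its arguments, other than an antecedent, are tame. So σ is a split of two heavy skeletons, or it is σ₁ ⊸ σ₂ with σ₁ heavy and σ₂ tame but not narrow.

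The antecedents in a light skeleton are local, so a light skeleton without an exposed U or W is local. By induction on Definition 1(4), a tame skeleton without an exposed U or W is therefore narrow. Hence σ₂ has an exposed U or W. Apply Lemma 5 to an outermost one. ∎

To describe what heavy skeletons can express, consider teams in which each trace has a fixed *side*, left or right, and may be *barred*. Both features are recorded in every letter.

A *comparison* assigns a verdict *wait*, *yes* or *no* to each pair of letters. It *accepts* a left–right pair of traces if their first verdict other than *wait* is *yes*. We use a comparison only on teams in which every left–right pair eventually gets such a verdict.

**Lemma 7.** *Every heavy L↓-skeleton τ has one of the following properties. If τ contains no ⊸, it has (H).*

- *(H) For some O and O′, it realises H = (x ∨ (y O′ z)) O e for all flat x and all downward closed y, z, e.*
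- *(C) For every comparison, it realises at time 0 a formula C that holds in a team iff the team contains no barred trace and no accepted pair.*

*Proof.* Suppose first that all antecedents in τ are local. Since τ is heavy, some loop contains a nonlocal split or implication, which is necessarily exposed. An outermost U or W inside it is also exposed. By Lemma 5, this split or implication realises x ∨ (y O′ z). For an implication we use A¹¬α ⊸ ψ ≡ A¹α ∨ ψ. Lemma 5(b) now gives (H).

Otherwise, an outermost implication with a nonlocal antecedent is exposed. We claim that every nonlocal skeleton ρ has an instance ψ which, at time 0, holds on all singletons and holds on a left–right pair iff the pair is accepted. We use induction on ρ.

- If the main connective is U or W, realise y O z. Here y says that all left–right pairs in the team currently have the verdict *wait*, and z says the same for *yes*. Both atoms are downward closed.
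- Otherwise ρ has a nonlocal argument. If that argument is not an antecedent, use the induction hypothesis and Lemma 5(b).
- If it is an antecedent, apply the hypothesis with *yes* and *no* exchanged, and let the consequent say "at most one side occurs". The implication then holds on singletons and negates its antecedent on left–right pairs.

Now put C := ψ ⊸ x, where x says "at most one side occurs and no trace is barred". By downward closure, C fails iff it fails on a barred singleton or on a left–right pair. This gives (C). ∎

### 3.2 Splits of two heavy formulae

Let M be a deterministic two-counter machine started with empty counters. Its halting problem is undecidable [9].

The *label* of a configuration (q,c₁,c₂) is (q,b₁,b₂), where b_k = 1 iff c_k > 0. Number the labels 0,…,m−1, and say that the number mc+ℓ has label ℓ. A non-halting label ℓ determines the next state q(ℓ) and the counter changes d₁(ℓ), d₂(ℓ) ∈ {−1,0,1}. For k = 1,2, define:

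- I_k is the set of labels with the initial state and b_k = 0.
- Succ_k(mc+ℓ) is the set of numbers mc′+ℓ′ such that c′ = c+d_k(ℓ) ≥ 0, the state of ℓ′ is q(ℓ), and the bit b_k of ℓ′ is 1 iff c′ > 0.

We impose constraints on a partial function g from the positive integers to ℕ. The *test* [g(i) ∈ V], for finite V, is passed if g(i) is defined and lies in V. The test [g(i) ≠ v] is passed unless g(i) is defined and equals v. A *clause* is a pair of tests, and it is satisfied if at least one of them is passed. Consider the following clauses:

1. [g(k) ∈ I_k] taken twice, for k = 1,2.
2. [g(i) ≠ v] and [g(i+1) ≠ v′], for odd i and v, v′ with different labels.
3. [g(i) ≠ v] and [g(i+2) ∈ Succ_k(v)], for i ≡ k (mod 2) and v with a non-halting label.
4. [g(i) ≠ v] taken twice, for v with a halting label.

Let Γ_U consist of the clauses 1–3, and Γ_W of the clauses 1–4.

**Lemma 8.** *Γ_U has a solution with finite domain iff M halts, and then it has one whose domain is an initial segment. Γ_W has a solution iff M does not halt, and then it has a total one.*

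*Proof.* Suppose the s-th configuration of the run (s ≥ 1) has counters c₁, c₂ and label ℓ. We claim that every solution of Γ_U satisfies g(2s−2+k) = mc_k+ℓ for k = 1,2.

By clause 1, or by induction and clause 3, the value g(2s−2+k) has the correct counter value, the correct state and the correct bit b_k. By clause 2, the two values have the same label. This label is therefore ℓ.

Conversely, the function defined by exactly these equations solves Γ_U. It satisfies clause 4 iff M does not halt, and its domain is finite iff M halts. ∎

We now let H guess g. Take x, y, z, e to be propositions. A *witness* for H is a pair (n,f) with n ≤ ∞ and f: {i ∈ ℕ : i < n} → ℕ ∪ {∞}. We allow n = ∞ only if O = W, and f(i) = ∞ only if O′ = W. A trace *obeys* the witness if both of the following hold:

- If n is finite, then e holds at n.
- For each i < n at which x fails, y holds on the interval [i, i+f(i)), and z holds at i+f(i) if f(i) is finite.

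By the semantics and downward closure, (S,0) ⊨ H iff some witness is obeyed by all traces in S.

The *function* of a witness is the restriction of f to those i ≥ 1 at which it is finite. Tests are represented by traces as follows, where max ∅ = 0.

| Test | x is false | y is true | z is true | e is true |
|---|---|---|---|---|
| [g(i) ∈ V] | only at i | exactly before i + max V | exactly on i + V | exactly after i |
| [g(i) ≠ v] | only at i | always | except at 0 and i+v | except at 0 |

All these traces have the same first letter. None of them obeys a witness with n = 0, so we may assume n ≥ 1. Then *a test trace obeys a witness iff the function of the witness passes the test*. In the first row, e forces i < n, y excludes f(i) = ∞, and z forces f(i) ∈ V. In the second row, the only way to disobey is i < n and f(i) = v.

We also need a second undecidable problem. Fix a deterministic Turing machine whose halting problem is undecidable.

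- A *clocked configuration* is a nonempty word coding a configuration of this machine and, on a parallel track, a unary clock. It is *accepting* if its state is halting.
- A non-accepting c with a positive clock has a successor c⁺, obtained by making one step and decrementing the clock. For all other c, let c⁺ be the empty word.
- For an input w, the *initial* clocked configurations consist of the start configuration on w and an arbitrary clock.

The successor relation is recognised by a synchronous finite automaton, and no run is infinite. An accepting configuration is reachable iff the machine halts on w. The alphabet does not depend on w.

**Proposition 9.** *If σ₁ and σ₂ are heavy L↓-skeletons, then σ₁ ∨ σ₂ has an instance whose truth at time 0 in a given ω-regular team is undecidable.*

*Proof.* There are three cases by Lemma 7.

*Both have (H).* Realise H₁ ∨ H₂ over disjoint propositions, with outer operators O₁ and O₂. Let Γ = Γ_W if O₁ = O₂ = W, and Γ = Γ_U otherwise.

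Add the clauses ([g(i) ≠ v], [g(i) ∈ {v}]) and their mirror images, for all i and v. For each clause, put into T the trace that represents its first test over the propositions of H₁ and its second test over those of H₂.

The team T is effectively ω-regular. Indeed, a clause is determined by its type and at most three of the positions i, i+v, i+1+v′. An automaton can compute labels as distances modulo m, and the positions in i+2+Succ_k(v) lie within a bounded distance of i+v.

Now (T,0) ⊨ H₁ ∨ H₂ iff there are two witnesses such that each trace obeys one of them. The added clauses say exactly that the two witnesses have the same function g. The remaining clauses then say that g solves Γ. If some O_k is U, the domain of g is finite.

Conversely, the solutions given by Lemma 8 come from witnesses. So the formula holds iff M halts when Γ = Γ_U, and iff M does not halt when Γ = Γ_W.

*One has (H) and the other has (C).* Let Γ = Γ_O, where O is the outer operator of H. For each clause of Γ, put into T a left trace representing its first test and a right trace representing its second test. No trace is barred.

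Both traces also carry a *key*. This is a finite word that marks the type and the defining positions of the clause, followed by #^ω. Compare keys as follows: the verdict is *wait* on equal letters other than #, *yes* on two letters #, and *no* otherwise. A pair is accepted iff it comes from one clause.

Hence H ∨ C holds iff, for some witness, no clause has two disobeying traces. This says that the function of the witness solves Γ, and Lemma 8 applies as before.

*Both have (C).* For each clocked configuration c, take a left trace u_c with two keys c, c and a right trace v_c with two keys c, c⁺. Let C_k test equality of the k-th keys. For C₂ only, bar u_c when c is initial and v_c when c is accepting.

Suppose the team is covered by S₁ ⊨ C₁ and S₂ ⊨ C₂. Then u_c ∈ S₁ for initial c. Moreover, u_c ∈ S₁ implies v_c ∈ S₂, which implies u_{c⁺} ∈ S₁ if c has a successor. So v_c ∈ S₂ for all reachable c, and no accepting configuration is reachable.

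Conversely, suppose none is reachable. Let S₁ consist of the u_c with c reachable and the v_c with c unreachable, and let S₂ be the rest. Then S₁ ⊨ C₁ and S₂ ⊨ C₂. ∎

**Corollary 10.** *Model checking is undecidable for the plain TeamLTL formula G(x₁ ∨ F z₁) ∨ G(x₂ ∨ F z₂).*

*Proof.* The witnesses for G(x ∨ F z) are those with n = ∞ and all values f(i) finite, where y and e are ignored. A test trace still obeys such a witness iff the test is passed. Use the first case above with Γ_W, followed by Lemma 4(b). ∎

### 3.3 Implications with a heavy antecedent

For s ∈ ℕ and a clocked configuration c, the *step trace* t(s,c) is defined as follows.

- A proposition *now* holds only at position s, which we call the *index* of the trace.
- Every letter records s mod 4 and whether c is accepting.
- Track number s mod 2 holds the word $^s c #^ω, and the other track holds $^{s+1} c⁺ #^ω. Here $ and # are new symbols.

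Let T_w consist of all t(s,c), subject to the condition that for s ≤ 1 the configuration c is reachable in exactly s steps on input w. This team is effectively ω-regular.

A set S ⊆ T_w is *consistent at s* if t(s,c), t(s+1,d) ∈ S implies d = c⁺. It is *consistent* if it is consistent at every s.

Let N_O be the formula y O z whose flat atoms y and z say, respectively, "no accepting trace has the current time as its index" and "no trace has the current time as its index".

**Lemma 11.** *If some S ⊆ T_w is consistent at all s ≥ 1 and fails N_U at time 0, then the machine halts on w. If it halts on w, then some finite consistent S ⊆ T_w fails both N_U and N_W at time 0.*

*Proof.* Let n ≤ ∞ be the least index of an accepting trace in S. Since N_U fails, S contains a trace t(j,d_j) for every finite j ≤ n. If n is finite, choose d_n accepting. By consistency, d₁, d₂, … is a run from a reachable configuration. So n is finite and d_n is reachable.

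Conversely, for an accepting run c₀,…,c_n, take S = {t(s,c_s) : s ≤ n}. ∎

Call a step trace left if its index is even and right if it is odd. No step trace is barred. The residues of a left–right pair are r−1 and r modulo 4, for a unique r. We call track r mod 2 the *common track* of the pair.

Compare the letters on the common track. The verdict is *wait* if they are equal and not #, *yes* if they differ and neither is $, and *no* otherwise. For t(s,c) and t(s′,d) with s′ ≡ s+1 (mod 4), the words compared are $^{s+1} c⁺ #^ω and $^{s′} d #^ω. The pair is thus accepted iff s′ = s+1 and d ≠ c⁺. Consequently,

S is consistent iff S contains no accepted pair.  (2)

We also use two downward closed atoms. The atom *eq* says that every left–right pair shows equal letters on its common track. The atom *end* says that every such pair shows two letters # there.

Let t(s,c) and t(s+1,d) belong to a team that satisfies *eq* O′ *end* at some time ≤ s+1. Then d = c⁺. Conversely, a finite consistent team with indices in {s, s+1} satisfies *eq* O′ *end* at all times.

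**Proposition 12.** *Let σ₁ be a heavy L↓-skeleton, and let σ₂ realise N_O. Then σ₁ ⊸ σ₂ has an instance whose truth at (T_w,0) is undecidable.*

*Proof.* We show that σ₁ realises at time 0 a formula A that implies consistency and holds in all finite consistent subsets of T_w.

In case (C), this follows from (2). In case (H), let A be the instance of H with y = *eq* and z = *end*. At time i, let x say "no trace has index i or i+1", and let e say "no trace has index ≥ i". Each round i of the loop checks consistency at i, and the loop can stop only after all indices have been passed. So A has both properties.

By Lemma 11, A ⊸ N_O fails at (T_w,0) iff the machine halts on w. ∎

Lemmas 4–6 and Propositions 9 and 12 prove Theorem 2(2) for L↓. If τ contains no ⊸, only the first case of Proposition 9 occurs. That case meets the hypotheses of Lemma 4(b), which gives the statement about φ_τ.

### 3.4 Arbitrary atoms and Boolean negation

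**Proposition 13.** *Every L∼-skeleton that is not tame has an instance whose truth at time 0 in a given ω-regular team is undecidable.*

*Proof.* Choose a split with a heavy argument ρ, and let its other argument realise ⊤. If ρ realises ψ, we obtain ⊤ ∨ ψ or its negation. The formula ⊤ ∨ ψ says that some subteam satisfies ψ.

The context above this split can be removed at time 0 on nonempty teams. For this we use Lemma 5, the proposition *late*, and ∼(χ ∨ ⊥) ≡ ∼χ. At worst the answer is negated. It therefore suffices to choose ψ so that the existence of a subteam satisfying ψ is undecidable. There are two cases.

*Case 1: all negated splits in ρ are local.* Since ρ is heavy, some loop contains a nonlocal split, which is exposed. By Lemma 5, ρ realises ψ = (x ∨ (*eq* O′ *end*)) O e, with the following atoms at time i:

- x says "some trace has index i, and none has index i+1 or i+2";
- e says "some accepting trace has index i".

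Suppose S ⊆ T_w satisfies ψ, and let n ≤ ∞ be the time at which the loop ends. Every finite j ≤ n occurs as an index in S. If n is finite, it is the index of an accepting trace. For 1 ≤ s < n, round s−1 of the loop shows that S is consistent at s. Lemma 11, applied to the traces of S with index at most n, shows that the machine halts on w.

Conversely, the step traces of an accepting run satisfy ψ. In round i, split off those with index i+1 or i+2.

*Case 2: ρ contains a nonlocal negated split.* An outermost one is exposed. One of its arguments contains U or W. By Lemma 5 and ∼(χ ∨ ⊥) ≡ ∼χ, that argument realises either all formulae y O z or all formulae ∼(y O z), for some O.

In the second case, take y = ∼z′ and z = ∼(y′ ⩔ z′). By (1), this gives y′ O′ z′ for the other operator O′. So in both cases the negated split realises

χ = ∼(x ∨ (y O z))

for some O and arbitrary atoms x, y, z.

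Add to T_w one trace a that has no index and no side and is recognisable by a proposition p in every letter. Let x say that p is constant on the team. Define y and z by cases:

- On teams without a, they are the atoms of N_O.
- On teams containing a, the atom y says that there is a left–right pair and that all such pairs have the verdict *wait*. The atom z says the same for *yes*.

We evaluate χ at (S,0) by examining the covers S = A ∪ B in which A satisfies x.

If a ∉ S, we may take B = ∅, which satisfies N_O. So χ fails.

If a ∈ S, then either a ∉ A or A = {a}. The possible sets B are thus S∖{a} and all subsets of S that contain a. Some subset of the latter kind satisfies y O z iff S contains an accepted pair.

By (2), χ therefore holds iff a ∈ S and the team S∖{a} is consistent and fails N_O. By Lemma 11, some subteam satisfies χ iff the machine halts on w.

Finally, ρ realises either χ or χ O″ e for some O″, where we let e say "some trace satisfies *late*". These formulae agree at time 0 on nonempty teams, and both fail on the empty team. ∎

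Together with Lemma 4(a), this completes the proof of Theorem 2(2).

## 4 Decidable Fragments and HyperQPTL

We now prove Theorem 2(1). The idea is that the subteam chosen for a light formula can always be enlarged to one that is definable from finitely many sets of time points.

Fix a formula and absorb all X into its atoms. The *colour* of a trace at time j is the vector of truth values, at j, of all LTL formulae that are arguments of its atoms. Let col(S,j) be the set of colours in S at time j. When the time is understood, S_R denotes the set of traces in S whose colour lies in R.

**Lemma 14.** *For every local subformula λ one can compute a family ℛ_λ such that (S,j) ⊨ λ iff col(S,j) ∈ ℛ_λ. In L↓ this family is closed under subsets.*

*Proof.* Use induction on λ. The colour sets of the subteams of S are exactly the subsets of col(S,j). Every cover col(S,j) = R ∪ R′ is induced by the cover S = S_R ∪ S_{R′}. So splits and implications can be evaluated on sets of colours. ∎

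For local λ in L↓, downward closure now gives:

(S,i) ⊨ λ ⊸ φ iff (S_R,i) ⊨ φ for all R ∈ ℛ_λ,  (3)

(S,i) ⊨ λ ∨ φ iff (S∖S_R,i) ⊨ φ for some R ∈ ℛ_λ.  (4)

Let Q be a set of fresh propositions. A *valuation* is a map v: ℕ → 2^Q, used identically on all traces. For an LTL formula ε over AP ∪ Q, let E(ε,v,i) be the set of traces that satisfy ε at time i when Q is interpreted by v.

**Lemma 15 (Envelopes).** *For every light φ one can compute an LTL formula ε_φ with the following property. Whenever (S,i) ⊨ φ, there is a valuation v such that S ⊆ E(ε_φ,v,i), and (S′,i) ⊨ φ for all S′ with S ⊆ S′ ⊆ E(ε_φ,v,i).*

*Proof.* Let φ be simple. Take a proposition q_c for each colour c, and let ε_φ say that, at all times, q_c holds for the current colour c. Make q_c true at j iff c ∈ col(S,j).

Every S′ as in the statement has col(S′,j) = col(S,j) for all j ≥ i. The formula φ is built from local formulae by Boolean and temporal operators. By Lemma 14, S and S′ therefore agree on φ *at all times j ≥ i*.

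For the other light formulae we use the table below. Different envelopes, and different copies of one envelope, use disjoint fresh propositions. The proposition q is also fresh.

| φ | ε_φ |
|---|---|
| ψ ∧ χ | ε_ψ ∧ ε_χ |
| ψ ⩔ χ | (q ∧ ε_ψ) ∨ (¬q ∧ ε_χ) |
| ψ ∨ χ | ε_ψ ∨ ε_χ |
| σ O χ | ε_σ ∧ G(q → ε_χ) |
| λ ⊸ χ | the conjunction, over R ∈ ℛ_λ, of (colour in R → a copy of ε_χ) |

The case of ∧ is immediate. For ⩔, let q select a true disjunct.

For ∨, let S = S₁ ∪ S₂ be a witnessing cover, and let E₁, E₂ be the envelopes of its parts. If S ⊆ S′ ⊆ E₁ ∪ E₂, then S_k ⊆ S′ ∩ E_k ⊆ E_k. So the sets S′ ∩ E_k form a witnessing cover of S′.

For σ O χ, let q mark the time at which χ is fulfilled, and choose the valuation for ε_χ at that time. If σ holds forever, let q be false everywhere. The envelope of the simple formula σ preserves its truth at all times j ≥ i.

For λ ⊸ χ, choose an envelope for each S_R and apply (3). ∎

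**Lemma 16.** *For every narrow β one can compute k ≥ 1 such that every team that fails β has a subteam of at most k traces that fails β at the same time.*

*Proof.* For a local formula, keep one trace of each colour. For ∧ take the maximum of the two bounds, and for ⩔ take their sum.

If φ ⊸ β fails, then some subteam satisfies φ and fails β. Shrink it using the bound for β. It still satisfies φ by downward closure.

If λ ∨ β fails, then by (4) every S∖S_R with R ∈ ℛ_λ fails β. Choose a small failing subteam of each and take their union. By (4) again, this union fails λ ∨ β. ∎

**Theorem 17.** *Every tame formula of L↓ or L∼ can be translated, in elementary time, into an equivalent HyperQPTL sentence.*

*Proof.* We first translate into a classical logic with three kinds of variables: time points, sets of time points, and traces from the given team T. Its atomic formulae are i < j, i ∈ q, and "p holds on π at i". An LTL formula α over AP ∪ Q has a standard translation α(π,i), in which the elements of Q are set variables.

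Let θ(π) be a classical formula, possibly with parameters, and let S = {t ∈ T : θ(t)}. For tame φ we define a formula [φ]_θ(i) that holds iff (S,i) ⊨ φ. All bound variables are chosen fresh.

*Atoms, Boolean connectives and temporal operators.* An atom is a Boolean combination of statements ∃π(θ ∧ α(π,i)). The connectives ∧, ⩔, ∼, U and W are translated by their semantic clauses.

*Narrow formulae.* Take k from Lemma 16 and put

[β]_θ(i) := ∀π₁…∀π_k (θ(π₁) ∧ … ∧ θ(π_k) → β^Φ(i)),  where Φ = {π₁,…,π_k}.

Here β^Φ says that the team named by Φ satisfies β. As in [12, Section 5.1], it is obtained by replacing quantification over subteams with finite conjunctions and disjunctions over subsets of Φ.

*Splits and implications.* Write ε_ψ for ε_ψ(π,i), and let Q_ψ be its fresh set variables. In L↓, for light ψ and tame χ, put

[ψ ∨ χ]_θ(i) := ∃Q_ψ ( [ψ]_{θ∧ε_ψ}(i) ∧ [χ]_{θ∧¬ε_ψ}(i) ),

[ψ ⊸ χ]_θ(i) := ∀Q_ψ ( [ψ]_{θ∧ε_ψ}(i) → [χ]_{θ∧ε_ψ}(i) ).

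In L∼, for light ψ and χ, put

[ψ ∨ χ]_θ(i) := ∃Q_ψ ∃Q_χ ( ∀π(θ → ε_ψ ∨ ε_χ) ∧ [ψ]_{θ∧ε_ψ}(i) ∧ [χ]_{θ∧ε_χ}(i) ).

These clauses restrict the semantic quantification over subteams to certain definable subteams. We check that the restriction is harmless. Let S₁ ⊆ S satisfy ψ, and let E be its envelope. Then S₁ ⊆ S ∩ E ⊆ E, so S ∩ E satisfies ψ.

- For a split S = S₁ ∪ S₂ in L↓, the remainder S∖E is contained in S₂. So it satisfies χ.
- For an implication, if S ∩ E satisfies χ, then so does its subteam S₁.
- For a split in L∼, enlarge both parts in this way. They still cover S.

Finally, take θ to be true and i = 0, and put the sentence into prenex form. This is sound because T is nonempty. Replace set variables by uniformly quantified propositions, and each time variable i by such a proposition q_i that is required to hold exactly once. The atomic formulae become LTL formulae. For example, "p holds on π at i" becomes F(q_i ∧ p_π). The result is a HyperQPTL sentence.

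The numbers of colours and colour sets are at most doubly exponential, and the recursions have linear depth. So all bounds are elementary. ∎

Model checking for HyperQPTL is decidable [10] and lies in TOWER [11]. If K has no traces, a formula can be evaluated directly on the empty team. This proves Theorem 2(1).

The known fragments fit in as stated in Table 2:

- Split-free TeamLTL formulae are simple.
- A flat TeamLTL(⩔, A¹)-formula is equivalent to an atom A¹α [12]. So left-flat formulae are equivalent to light ones.
- In left-positive InqLTL [2], each implication has a simple antecedent or the consequent ⊥. These formulae are tame once release is rewritten using W.

Left-positive InqLTL is k-EXPSPACE-hard for every k [2], so model checking for tame L↓-formulae is not elementary. The example G dep(i₁,i₂,o) ∨ G dep(i₂,i₃,o) of [12] belongs to none of the three fragments, but it is light.

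## 5 Conclusion

We have classified all skeletons of the synchronous temporal team logics L↓ and L∼, including those of plain TeamLTL. Decidability of model checking coincides with tameness and with expressibility in HyperQPTL. Among fragments closed under exchanging atoms, no further decidable cases remain.

The classification concerns skeletons, so a skeleton that is not tame can still have decidable instances. In particular, F and G count here as instances of U and W. It would be interesting to know how the boundary moves when they are treated as primitive operators. We also leave open the exact complexity of the individual tame skeletons, and the corresponding classification for branching-time team logics.

## A Missing Proofs of Section 3

**Proof of Lemma 4.** We use the following observation. Let h be a partial map on traces, and consider two formulae with the same X-free skeleton. Suppose that corresponding atoms agree on (S,j) and (h(S),j) for all j and all subteams S of a given team. Then so do the two formulae. This follows by induction, because the subteams and covers of h(S) are exactly the images of the subteams and covers of S.

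(a) Choose D greater than the number of X above every placeholder of τ. Let K generate D empty letters, followed by the letters along any infinite run of the automaton. A fresh proposition *acc* marks the accepting states. On the traces with infinitely many *acc*, let h delete *acc* and the first D letters. Then h(Traces(K)) = T.

Consider a placeholder below d operators X, at which ψ has an atom with arguments α₁,…,αₙ. Fill it with the atom that imposes the same condition on X^{D−d}α₁,…,X^{D−d}αₙ but ignores all traces violating GF *acc*. This atom is downward closed if the original one is. Push the operators X of τ into the atoms and apply the observation.

(b) Let φ be an L↓-formula without ⊸ whose atoms are propositions, ⊤ or ⊥. Then (T,i) ⊨ φ iff (cl T,i) ⊨ φ, where cl denotes topological closure. One direction is downward closure. The other follows by induction. For propositions, T and cl T show the same letters at each time. For splits, cl(T₁ ∪ T₂) = cl T₁ ∪ cl T₂. For U and W, use the same time points.

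Remove from a Büchi automaton for T all states that lie on no accepting run. By König's lemma, its infinite runs then generate exactly cl T. Since all traces have the same first letter, this yields a Kripke structure K with one initial state and Traces(K) = cl T. This proves the claim about ψ.

To obtain φ_τ, consider a placeholder below d operators X, and let p be its proposition in φ_τ. In the trace h(t), let p be false before time d. Let it hold at time j+d iff {t} satisfies the corresponding atom of ψ at time j. The observation gives (T,0) ⊨ ψ iff (h(T),0) ⊨ φ_τ. The team h(T) is effectively ω-regular and its traces have the same first letter, so the closure argument applies to it. ∎

**Proof of Lemma 5.** Let ff be ⊥ in L↓, and the atom that holds in no team in L∼. Each of the formulae

ψ ∧ ⊤,  ψ ⩔ ff,  ψ ∨ ⊥,  ⊤ ⊸ ψ,  ff U ψ,  ff W ψ

is equivalent to ψ in the logics to which it belongs. In L↓ this uses downward closure and the empty team property. Together with ∼(∼a ∨ ⊥) ≡ a, these equivalences prove (a) by induction.

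For (b), follow the path from σ to the root. At each step that does not leave a loop, use (a) to make the sibling realise the neutral atom from the list above. At each step that leaves a loop, make the sibling realise e. It remains to observe that (ψ O₁ e) O₂ e ≡ ψ O e, where O = W if O₁ = O₂ = W, and O = U otherwise. ∎
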